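\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Pro}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\Or}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title[Polylogarithms with prescribed periods]{Multiple polylogarithms with prescribed periods and quotients of the motivic fundamental group}
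\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Tannakian category $\CC$ of mixed Tate motives over $\Z$ which contains $\Q(1)$, we compute the graded dimensions of the largest quotient of the motivic fundamental group of $\Pro^1\backslash\{0,1,\infty\}$ that lies in $\CC$. It follows that this quotient always generates $\CC$. For the category of split motives, the formula counts the multiple polylogarithms whose monodromy involves only powers of $2\pi i$. Their generating series is $(1-t^2)/(1-t-t^2)^2$. The proof rests on a computation of the $2$-adic Frobenius modulo $4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary}
The monodromy of multiple polylogarithms on $X=\Pro^1\backslash\{0,1,\infty\}$ is governed by the motivic fundamental group $\Pi$ of $X$, based at the unit tangent vector at $0$. This is a pro-unipotent group in the category $\MT(\Z)$ of mixed Tate motives over $\Z$ \cite{DG}. Two extreme cases are well understood.
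\begin{enumerate}
\item The polylogarithmic quotient of $\Pi$ is \emph{split}: its Lie algebra is a product of Tate motives $\Q(n)$ \cite[\S16]{De1}, \cite{BD}. Accordingly, no odd zeta value occurs in the monodromy of the classical polylogarithms $\Li_n$, and they have single-valued versions with rational coefficients \cite{Za}.
\item The whole group $\Pi$ generates $\MT(\Z)$. This was conjectured by Deligne and Ihara, and proved by Brown \cite{Br2}. Single-valued versions of general multiple polylogarithms require multiple zeta values as coefficients \cite{Br1}, starting with $\zeta(3)$ in weight four.
\end{enumerate}
Property (1) is the reason why explicit Chabauty--Kim theory has mostly used the polylogarithmic quotient \cite{DCW,CDC}. Work with larger quotients has to take the motivic Galois action into account \cite{CDL}. This raises the following problem.

\begin{problem}\label{problem}
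How large is the maximal split quotient of $\Pi$? More generally, how large is the maximal quotient which lies in a given Tannakian subcategory of $\MT(\Z)$, and which subcategories are generated by quotients of $\Pi$?
\end{problem}

We have not found the problem stated in this generality in the literature. To our knowledge, it was not known whether a split quotient could have exponential growth. We give a complete answer, by an exact formula valid in all weights and for all subcategories containing $\Q(1)$.

\subsection{Polylogarithms without zeta values}
Let $T=\Q\langle e_0,e_1\rangle$, graded by the length of words, which we call the weight. Put $e_\infty=-e_0-e_1$ and
$$\Omega=e_0\,\frac{dz}{z}+e_1\,\frac{dz}{z-1}\ .$$
Let $L(z)=\sum_v L_v(z)\,v$ be the solution of $dL=\Omega L$ on $0<z<1$ which is asymptotic to $z^{e_0}$ at $0$. Its coefficients are the multiple polylogarithms. Write $P_n$ for the $\Q$-span of the $L_v$ with $v$ of weight $n$. It has dimension $2^n$.

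\begin{defn}
A function $f\in P_n$ is \emph{zeta-free} if its analytic continuation along every loop in $X(\C)$ lies in $\bigoplus_{k=0}^n(2\pi i)^kP_{n-k}$.
\end{defn}

Products of logarithms and classical polylogarithms are zeta-free, but their number grows only subexponentially with the weight.

\begin{thm}\label{thmA}
Let $a_n$ be the dimension of the space of zeta-free functions in $P_n$. Then
$$\sum_{n\geq0}a_nt^n=\frac{1-t^2}{(1-t-t^2)^2}=1+2t+4t^2+8t^3+15t^4+28t^5+51t^6+\cdots$$
\end{thm}

Thus $a_n$ grows like a constant times $n\big(\frac{1+\sqrt5}{2}\big)^n$. No transcendence conjecture is needed. The zeta-free functions are also exactly those for which the naive single-valued construction, without zeta corrections, succeeds (proposition \ref{propMon}).

\subsection{Quotients of the fundamental group}
Let $\fg$ be the graded motivic Lie algebra of $\MT(\Z)$. It acts on $T$ by derivations which kill $e_0$. A Tannakian subcategory $\CC\subset\MT(\Z)$ is understood to be full and stable under subquotients. Those which contain $\Q(1)$ correspond to graded ideals $\fa\subset\fg$, the objects of $\CC$ being the motives on which $\fa$ acts trivially. Set
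$$A_\fa=T/I_\fa\qquad\hbox{and}\qquad B_\fa=\UU(\fg/\fa)\ ,$$
where $I_\fa$ is the two-sided ideal generated by $\fa(e_1)$, and $\UU$ denotes the enveloping algebra. The graded dual of $A_\fa$ is the ring of functions on the largest quotient $\Pi_\CC$ of $\Pi$ which lies in $\CC$. The graded dual of $B_\fa$ is the ring of functions on the unipotent radical of the Galois group of $\CC$. For a graded vector space $V$, write $V(t)=\sum_n\dim V_n\,t^n$.

\begin{thm}\label{thmB}
For every graded ideal $\fa\subset\fg$ we have $A_\fa(t)=1/D_\fa(t)$, where
\begin{equation}\label{Ddef}
D_\fa(t)=1-t-t\,B_\fa(t)\,\frac{1-t^2-t^3}{1-t^2}\ .
\end{equation}
For $\fa=\fg$, a basis of $A_\fg$ is given by the words in the letters $e_1,e_\infty$ in which no occurrence of $e_1e_1$ lies to the left of an occurrence of $e_\infty e_\infty$.
\end{thm}

\begin{cor}\label{corC}
The kernel of the action of $\fg$ on $A_\fa$ is exactly $\fa$. Equivalently, every Tannakian subcategory $\CC\subset\MT(\Z)$ containing $\Q(1)$ is generated by $\Pi_\CC$.
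\end{cor}

The case $\CC=\MT(\Z)$ of the corollary is Brown's theorem, which is not used in the proof. As another example, for each odd $k\geq3$ there is a quotient of $\Pi$ which generates the same category as the extension of $\Q(0)$ by $\Q(k)$ with period $\zeta(k)$.

\subsection{Structure of the proof}
The algebra $A_\fg$ has two generators, and one relation in each of the weights $4,6,8,\ldots$. The Golod--Shafarevich inequality \cite{GS} gives a lower bound for its dimensions, because of the identity
\begin{equation}\label{square}
1-2t+t^4+t^6+t^8+\cdots=\frac{(1-t-t^2)^2}{1-t^2}\ .
\end{equation}
The difficulty is the upper bound, since the generators of $\fg$ are not given by simple formulae. We use instead a single element of the motivic Galois group, namely the Frobenius at $2$. Modulo $4$, it can be written down in terms of the $p$-curvature of $\Omega$ for $p=2$. This produces relations whose leading words are $e_1(e_1e_\infty)^je_\infty$ for $j\geq1$. These words do not overlap, so the upper bound meets the lower bound. A filtration argument then deduces the case of an arbitrary ideal from the split case.

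\subsection{Contents}
Section \ref{sectMot} states the facts about $\Pi$ which we quote, and section \ref{sectLower} proves the lower bound. The Frobenius is computed in section \ref{sectFrob}. Theorem \ref{thmB} is proved in section \ref{sectSplit} for the split quotient, and in section \ref{sectGen} in general. Section \ref{sectMon} treats monodromy and proves theorem \ref{thmA}. An appendix gives examples in low weights.

\subsection{Outlook and related work}
Reduction modulo $2$ is a familiar tool in this subject. It occurs in the work of Deligne \cite{De2} and Brown \cite{Br2}, and in the recent proofs of the Deligne--Drinfeld conjecture by OpenAI \cite{OAI} and Hirose \cite{Hi}. Those results determine the Lie algebra which acts on the full fundamental group, and we do not rely on them. The comparison of two lifts of Frobenius by Taylor's formula is standard \cite[\S11]{De1}. Integrality theorems for $p$-adic multiple zeta values are due to Akagi, Hirose and Yasuda, and to Chatzistamatiou \cite{Ch}. Here we need the first non-zero $2$-adic digit. The use of non-overlapping words to obtain equality in the Golod--Shafarevich inequality goes back to Anick \cite{An}. Section \ref{sectGen} is a graded analogue of the Cohen--Lyndon property for normal closures in groups \cite{CL}.

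L\"udtke \cite{Lu} has computed the dimensions of the Selmer schemes of the full, metabelian and polylogarithmic quotients of $\Pi$. The maximal split quotient may be a useful addition to this list, since it has exponential growth while its Galois cocycles are still homomorphisms. We do not know the analogue of theorem \ref{thmB} for the line with further roots of unity removed.

\section{The fundamental group: Galois action and realisations}\label{sectMot}

\subsection{The Galois action}
Let $\LL\subset T$ be the free Lie algebra on $e_0,e_1$. For a field $K\supset\Q$ write $\widehat T_K=K\langle\langle e_0,e_1\rangle\rangle$. The de Rham Galois group of $\MT(\Z)$ is $U\rtimes\mathbb G_m$, where $U$ is pro-unipotent with graded Lie algebra $\fg$. We use the following facts from \cite[\S\S2, 4, 5]{DG}.
\begin{enumerate}
\item The Lie algebra $\fg$ is free, with one generator $\sigma_k$ in each odd weight $k\geq3$. In particular,
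\begin{equation}\label{Ug}
\UU(\fg)(t)=\frac{1-t^2}{1-t^2-t^3}\ .
\end{equation}
\item The graded Lie algebra of $\Pi$ is $\LL$. The group $U(K)$ acts on $\widehat T_K$ by continuous automorphisms which preserve Lie series and fix $e_0$. An element of $\fg$ of weight $k$ acts by a derivation which raises the weight by $k$.
\end{enumerate}
We write $\tau(c)$ for the automorphism which multiplies weight $n$ by $c^n$.

\subsection{The Frobenius at $2$}\label{sectCrys}
The crystalline Frobenius of $\Pi$ comes from a $\Q_p$-point of the motivic Galois group, by Yamashita \cite[\S\S3, 4]{Ya}. It satisfies a differential equation, for which see \cite[\S19.6]{De1}, \cite[Introduction and \S2.1]{Fu}, or \cite[\S\S1.2, 2.1]{Ja}. For $p=2$, after rescaling by $\tau(2)$, these results say the following.
\begin{enumerate}\setcounter{enumi}{2}
\item Let $\Phi_0(z)=z^2$. There exist $\varphi\in U(\Q_2)$, and a series $\Gamma(z)$ in $e_0,e_1$ whose coefficients are rigid analytic functions over $\Q_2$ on the closed disc $\{|z-1|_2\geq1\}\cup\{\infty\}$, such that
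$$\Gamma(0)=1\qquad\hbox{and}\qquad d\Gamma=2\,\Omega\,\Gamma-\Gamma\,\varphi(\Phi_0^*\Omega)\ .$$
\end{enumerate}
Setting $\psi=\varphi^{-1}\in U(\Q_2)$ and $g=\psi(\Gamma^{-1})$, we obtain
\begin{equation}\label{Frobeq}
dg=(\Phi_0^*\Omega)\,g-2\,g\,\psi(\Omega)\ ,\qquad g|_{z=0}=1\ .
\end{equation}

\subsection{The Betti realisation}\label{sectBetti}
Continuation along a loop $\gamma$ replaces $L$ by $LM_\gamma$, where $M_\gamma\in\widehat T_\C$. Put $N_\gamma=\tau(2\pi i)^{-1}M_\gamma$. The comparison of the Betti and de Rham fibre functors \cite[\S2]{DG} gives:
\begin{enumerate}\setcounter{enumi}{3}
\item There is an element $h\in U(\C)$ such that $N_\gamma=h(m_\gamma)$ with $m_\gamma\in\widehat T_\Q$, for every $\gamma$. For each odd $k\geq3$, the coefficient of $\sigma_k$ in $\log h$ is not real.
\end{enumerate}
The last assertion is the non-vanishing of the Borel regulator \cite{Bo}. Indeed, the coefficient lies in $\Q+\Q^\times\zeta(k)/(2\pi i)^k$. Fact (4) is used only in \S\ref{sectMon}.

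\section{Quotients and a lower bound}\label{sectLower}

\subsection{Generators for $I_\fa$}
Fix a graded ideal $\fa\subset\fg$.

\begin{lem}\label{lemIdeal}
We have $\fa(T)\subset I_\fa$, and $I_\fa$ is stable under $\fg$. If a set $\Sigma$ generates $\fa$ as a Lie algebra, then the elements $\delta(e_1)$, for $\delta\in\Sigma$, generate $I_\fa$.
\end{lem}
\begin{proof}
A derivation which kills $e_0$ maps $T$ into the ideal generated by its value on $e_1$. This proves the first claim. The second follows from
$$\sigma(\delta(e_1))=[\sigma,\delta](e_1)+\delta(\sigma(e_1))\qquad\hbox{for }\sigma\in\fg,\ \delta\in\fa\ .$$
For the third, observe that the derivations which map $T$ into a given ideal form a Lie algebra.
\end{proof}

The same argument applies to the Lie ideal of $\LL$ generated by $\fa(e_1)$. Let $\LL_\fa$ be the quotient. It is the largest quotient of $\LL$ on which $\fg$ acts through $\fg/\fa$, and $A_\fa=\UU(\LL_\fa)$.

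\subsection{The Golod--Shafarevich inequality}
The symbol $\succeq$ denotes coefficientwise inequality of power series.

\begin{prop}\label{propGS}
We have $A_\fa(t)D_\fa(t)\succeq1$. Hence, if $1/D_\fa(t)$ has non-negative coefficients, then $A_\fa(t)\succeq1/D_\fa(t)$.
\end{prop}
\begin{proof}
By the Shirshov--Witt theorem, $\fa$ is the free Lie algebra on a graded subspace $Y$. The Poincar\'e--Birkhoff--Witt theorem gives $\UU(\fg)(t)=B_\fa(t)/(1-Y(t))$. By \eqref{Ug} and \eqref{Ddef},
$$D_\fa(t)=1-2t+t\,Y(t)\ .$$
By lemma \ref{lemIdeal}, the ideal $I_\fa$ is generated by $Y(e_1)$. This presentation yields an exact sequence of graded left modules
$$A_\fa\otimes Y\longrightarrow A_\fa\otimes T_1\longrightarrow A_\fa\longrightarrow\Q\longrightarrow0\ ,$$
in which the weights of $Y$ are shifted by one. Counting dimensions proves the claim.
\end{proof}

\section{The Frobenius modulo $4$}\label{sectFrob}

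\subsection{Statement}
From now on we use the generators
$$x=e_\infty\qquad\hbox{and}\qquad y=e_1\ ,$$
and, until \S\ref{sectMon}, all words are words in $x,y$. For $j\geq1$ put
$$w_j=y\,(yx)^j\,x\ ,$$
so that $w_1=yyxx$ and $w_2=yyxyxx$. Let $\fm\subset\F_2\langle x,y\rangle$ be the span of the words which contain both $xx$ and $yy$ as factors. It is a two-sided ideal.

\begin{prop}\label{propFrob}
The series $\rho=\frac12(\psi(x)-x)$ has coefficients in $\Z_2$. Let $R=\sum_mR_m$ be its reduction modulo $2$, decomposed by weight. Then
\begin{enumerate}
\item[(i)] $R_m\in\fm$ for every $m$;
\item[(ii)] the coefficient of $w_j$ in $R_{2j+2}$ is $1$ for every $j\geq1$.
\end{enumerate}
\end{prop}

The proof is given in \S\ref{sectProofFrob}.

\subsection{Two lifts of Frobenius}
Introduce the coordinates $s=1/z$ and $u=1-z=(s-1)/s$. The points $s=0,1,\infty$ correspond to $u=\infty,0,1$. We have
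$$\Omega=\omega(s)\,ds\ ,\qquad\hbox{where}\quad\omega(s)=\frac xs+\frac y{s-1}\ .$$
In the coordinate $s$, the map $\Phi_0$ is $s\mapsto s^2$. Let $\Phi_1$ be the map $s\mapsto1-(1-s)^2$. Then
\begin{equation}\label{pullbacks}
\Phi_0^*\Omega=\Big(\frac{2x}s+\frac y{s-1}+\frac y{s+1}\Big)ds\ ,\qquad
\Phi_1^*\Omega=\Big(\frac xs+\frac x{s-2}+\frac{2y}{s-1}\Big)ds\ .
\end{equation}
The point $s=2$ is $u=1/2$. So on the disc $|u|_2\leq1$, the forms $\Omega$ and $\Phi_1^*\Omega$ are regular apart from simple poles at $u=0$ and $u=1$.

Let $\Or$ be the ring of series $\sum_{k\in\Z}c_ku^k$ with $c_k\in\Z_2$ and $c_k\to0$ as $|k|\to\infty$. Let $\Or^+$ and $\Or^-$ be the subrings of series supported on $k\geq0$ and $k\leq0$. By \S\ref{sectCrys}, the coefficients of $g$ lie in $\Or^-[\frac12]$, and $g=1$ at $u=1$.

Define the following series over $\F_2[u,u^{-1}]$:
\begin{equation}\label{kappadef}
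\begin{split}
Q&=(x^2+x)\,u^2+(xy+yx)+(y^2+y)\,u^{-2}\ ,\\
\kappa&=xu+yu^{-1}+\sum_{i\geq0}Q^{2^i}\ .
\end{split}
\end{equation}
The sum is finite in each weight.

\begin{lem}\label{lemTaylor}
There is a series $S\in\Or\langle\langle x,y\rangle\rangle$, with weight zero part $1$, such that
$$dS=(\Phi_1^*\Omega)\,S-S\,(\Phi_0^*\Omega)\qquad\hbox{and}\qquad S\equiv1+2\kappa\pmod4\ .$$
\end{lem}
\begin{proof}
We take for $S$ the parallel transport from $\Phi_0(s)$ to $\Phi_1(s)$. Equip $\Z[\alpha,\beta]$ with the derivation $\alpha'=-\alpha^2$, $\beta'=-\beta^2$. Here $\alpha$ and $\beta$ stand for $1/\xi$ and $1/(\xi-1)$, so that $\omega(\xi)=x\alpha+y\beta$. Define
$$C_0=1\ ,\qquad C_{n+1}=C_n'+C_n\,\omega(\xi)\ .$$
Then $C_n\in\Z[\alpha,\beta]\langle x,y\rangle$ is homogeneous of degree $n$ in $\alpha,\beta$. The Taylor series $E=\sum_nC_n\varepsilon^n/n!$ satisfies
\begin{equation}\label{Eeq}
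E'+E\,\omega(\xi)=\frac{\partial E}{\partial\varepsilon}=\omega(\xi+\varepsilon)\,E\ ,\qquad\omega(\xi+\varepsilon)=\frac{x\alpha}{1+\alpha\varepsilon}+\frac{y\beta}{1+\beta\varepsilon}\ .
\end{equation}
By the second equality, the weight $m$ part of $E$ is an $m$-fold iterated integral in $\varepsilon$ of power series with integer coefficients. Hence the weight $m$ part of $C_n/n!$ has denominator dividing $\mathrm{lcm}(1,\ldots,n)^m$.

Now substitute $\xi=s^2$ and $\varepsilon=\Phi_1(s)-\Phi_0(s)=2s(1-s)$. This gives $\alpha\varepsilon=-2u$ and $\beta\varepsilon=2/(u-2)$, where $1/(u-2)\in\Or^-$. So $E$ becomes
$$S=\sum_{n\geq0}\frac{2^n}{n!}\,C_n\Big(-u,\frac1{u-2}\Big)\ .$$
In weight $m$, the $n$th term has $2$-adic valuation at least $n-m\log_2n$. The series therefore converges in each weight and can be differentiated term by term. By \eqref{Eeq},
$$dS=\omega(\xi+\varepsilon)\,S\,d(\xi+\varepsilon)-S\,\omega(\xi)\,d\xi\ ,$$
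which is the required equation.

The valuation of $2^n/n!$ is the sum of the binary digits of $n$. Thus $S$ has coefficients in $\Or$, and
$$S\equiv1+2\sum_{i\geq0}C_{2^i}(u,u^{-1})\pmod4\ .$$
Modulo $2$, the square of our derivation is a derivation which kills $\alpha$ and $\beta$, so it vanishes. From $C_{n+2}=C_n''+2C_n'\omega+C_nC_2$ we deduce that $C_{2k}\equiv C_2^k$. Finally, $C_1=x\alpha+y\beta$ and
$$C_2=(x^2-x)\alpha^2+(xy+yx)\alpha\beta+(y^2-y)\beta^2\ .$$
Hence $C_2(u,u^{-1})\equiv Q$, which gives the congruence.
\end{proof}

\subsection{Factorisation}
Write $\kappa=\sum_k\kappa_ku^k$, and put
$$\kappa_-=\sum_{k<0}\kappa_k\ ,\qquad\kappa_+=\sum_{k>0}\kappa_k\qquad\hbox{in }\F_2\langle\langle x,y\rangle\rangle\ .$$
At $u=1$ we have $Q=(x+y)+(x+y)^2$, so the sum defining $\kappa$ telescopes to zero. Therefore
\begin{equation}\label{kappasum}
\kappa_-+\kappa_0+\kappa_+=0\ .
\end{equation}

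\begin{lem}\label{lemFactor}
The series $\rho$ has coefficients in $\Z_2$, and $R=[x,\kappa_-]=[y,\kappa_+]$.
\end{lem}
\begin{proof}
Let $H=Sg$. By \eqref{Frobeq} and lemma \ref{lemTaylor},
\begin{equation}\label{Heq}
dH=(\Phi_1^*\Omega)\,H-2\,H\,\psi(\Omega)\ .
\end{equation}
Denote the weight $m$ parts of $H,S,g$ by $H_m,S_m,g_m$. We claim that the coefficients of $H_m$ lie in $\Or^+[\frac12]$. This is clear for $m=0$. If it holds in weights less than $m$, then \eqref{Heq} shows that $u(1-u)\,dH_m/du$ has coefficients in $\Or^+[\frac12]$. For a coefficient $\sum c_ku^k$ of $H_m$, this says that $kc_k=(k-1)c_{k-1}$ for all $k<0$. Since $kc_k\to0$, we get $c_k=0$ for all $k<0$, as claimed.

For $f=\sum f_ku^k$, put $f^\flat=\sum_{k<0}f_k(u^k-1)$. Let $m\geq1$. Then $H_m^\flat=0$. Also $g_m^\flat=g_m$, because $g_m$ has no positive powers of $u$ and vanishes at $u=1$. Hence
$$g_m=-\Big(\sum_{i=1}^mS_i\,g_{m-i}\Big)^\flat\ .$$
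By induction, $g_m$ has coefficients in $2\Or$ for all $m\geq1$. It follows that
$$g\equiv1+2\kappa^\flat\ ,\qquad H\equiv1+2(\kappa+\kappa^\flat)\pmod4\ .$$
Let $g(\infty)$ and $H(0)$ be the values at $u=\infty$ and $u=0$, which are the coefficients of $u^0$. Using \eqref{kappasum}, we find
$$g(\infty)\equiv1+2\kappa_-\ ,\qquad H(0)\equiv1+2\kappa_+\pmod4\ .$$

Take the residue of \eqref{Frobeq} at $s=0$, and that of \eqref{Heq} at $s=1$. By \eqref{pullbacks},
$$\psi(x)=g(\infty)^{-1}\,x\,g(\infty)\ ,\qquad\psi(y)=H(0)^{-1}\,y\,H(0)\ .$$
Thus $\psi(x)\equiv x+2[x,\kappa_-]$ and $\psi(y)\equiv y+2[y,\kappa_+]$ modulo $4$. The lemma follows, since $\psi$ fixes $x+y=-e_0$.
\end{proof}

\subsection{Proof of proposition \ref{propFrob}}\label{sectProofFrob}
(i). Work modulo the closed two-sided ideal generated by $y^2$. The coefficient of $u^{-4}$ in $Q^2$ is then $y^2=0$. The coefficient of $u^{-2}$ is
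$$(xy+yx)y+y(xy+yx)=xy^2+y^2x=0\ .$$
So $Q^{2^i}$ has no negative powers of $u$ for $i\geq1$, and \eqref{kappadef} gives $\kappa_-\equiv y+y=0$. Every word in $R=[x,\kappa_-]$ therefore contains $yy$. The series $\kappa$ is invariant under $(x,y,u)\mapsto(y,x,u^{-1})$. By symmetry, every word in $R=[y,\kappa_+]$ contains $xx$.

(ii). The word $w_j$ begins with $y$. Its coefficient in $R=x\kappa_-+\kappa_-x$ is therefore the coefficient of $y(yx)^j$ in $\kappa_-$. Consider the representation over $\F_2[[t]]$ given by
$$x\mapsto\begin{pmatrix}0&0&0\\0&0&0\\0&t&0\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}0&t&0\\0&0&t\\0&0&0\end{pmatrix}.$$
The $(1,2)$ entry of the image of $y(yx)^j$ is $t^{2j+1}$, and that of every other word is zero. We compute
$$Q\mapsto\begin{pmatrix}0&tu^{-2}&t^2u^{-2}\\0&t^2&tu^{-2}\\0&tu^2&t^2\end{pmatrix},\qquad
Q^2\mapsto\begin{pmatrix}0&t^3(1+u^{-2})&*\\0&\vartheta&0\\0&0&\vartheta\end{pmatrix},$$
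where $\vartheta=t^2+t^4$. For $i\geq0$, the $(1,2)$ entry of $Q^{2^{i+1}}$ is thus $t^3(1+u^{-2})\,\vartheta^{2^i-1}$. The contributions of $yu^{-1}$ and $Q$ to the $(1,2)$ entry of $\kappa_-$ are both $t$, and they cancel. Since $\sum_{i\geq0}\vartheta^{2^i}=t^2$, this entry equals
$$\frac{t^3}{\vartheta}\sum_{i\geq0}\vartheta^{2^i}=\frac{t^3}{1+t^2}=t^3+t^5+t^7+\cdots\ .$$
This proves (ii). \qed

\section{The split quotient}\label{sectSplit}

\subsection{Admissible words}
Call a word \emph{admissible} if no occurrence of $yy$ in it lies to the left of an occurrence of $xx$. Let $W(t)$ count the admissible words by length.

\begin{lem}\label{lemWords}
A word is admissible if and only if it has no factor $w_j$. Furthermore,
$$W(t)=\frac{1-t^2}{(1-t-t^2)^2}=\frac1{D_\fg(t)}\ .$$
\end{lem}
\begin{proof}
In an inadmissible word, choose a $yy$ and a later $xx$ as close together as possible. The letters from the second $y$ to the first $x$ must alternate, and we obtain a factor $w_j$. The converse is clear.

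Appending a letter to an admissible word gives either a non-empty admissible word, or a word $vw_j$ with $v$ admissible. In the second case $j$ is unique, since no $w_j$ is a suffix of another. Every such word $vw_j$ arises, because removing its last letter leaves a word in which all occurrences of $xx$ lie inside $v$. Hence
$$2t\,W(t)=W(t)-1+W(t)\,\frac{t^4}{1-t^2}\ .$$
Now apply \eqref{square}, and \eqref{Ddef} with $B_\fg(t)=1$.
\end{proof}

\subsection{Leading words}
Order the words of each length lexicographically, with $y>x$. The \emph{leading word} of a non-zero homogeneous polynomial is the greatest word which occurs in it. A word is \emph{regular} if it is strictly greater than each of its non-trivial cyclic rotations. We need two classical facts about free Lie algebras; see \cite{Sh}, \cite[Chapter 5]{Re} and \cite{BC}.
\begin{enumerate}
\item[(a)] The free Lie ring on $x,y$ has a $\Z$-basis indexed by the regular words, in which the element indexed by $v$ has leading term $v$ with coefficient $1$. In particular, over any field, the leading word of a Lie polynomial is regular.
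\item[(b)] (Shirshov's lemma.) Let $f$ be a homogeneous Lie polynomial over a field, and let $v$ be a regular word which contains the leading word of $f$ as a factor. Then the Lie ideal generated by $f$ contains a homogeneous element with leading word $v$.
\end{enumerate}
The series $\rho$ is a Lie series with coefficients in $\Z_2$. By (a), its coordinates in the above basis lie in $\Z_2$. So every $R_m$ is a Lie polynomial over $\F_2$. Let $J\subset\F_2\langle x,y\rangle$ be the two-sided ideal generated by the $R_m$. Proposition \ref{propFrob}(i) gives $J\subset\fm$.

\begin{lem}\label{lemLeading}
For each $j\geq1$, the ideal $J$ contains a homogeneous Lie polynomial $f_j$ with leading word $w_j$.
\end{lem}
\begin{proof}
Suppose that $f_k$ has been found for $k<j$. Consider the Lie polynomials in $J$ of weight $2j+2$ in which $w_j$ has coefficient $1$. By proposition \ref{propFrob}(ii), $R_{2j+2}$ is one of them. Among them, choose $f$ whose leading word $v$ is as small as possible.

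The word $v$ is regular and contains $yy$, so it begins with $yy$. It also contains $xx$, so it has a factor $w_k$ with $k\leq j$. If $k=j$, then $v=w_j$ and we can take $f_j=f$.

Suppose that $k<j$. By (b), the Lie ideal generated by $f_k$ contains a homogeneous element $f'$ with leading word $v$. It is a sum of terms $af_kb$, where $a,b$ are words which are not both empty. Every word in $f_k$ contains both $xx$ and $yy$, whereas no proper factor of $w_j$ does. So $w_j$ does not occur in $f'$. Then $f-f'$ contradicts the choice of $f$.
\end{proof}

\begin{prop}\label{propSplit}
The admissible words form a basis of $A_\fg$. In particular, $A_\fg(t)=W(t)$.
\end{prop}
\begin{proof}
By lemmas \ref{lemWords} and \ref{lemLeading}, an inadmissible word is congruent modulo $J$ to a sum of smaller words. Hence the admissible words span $\F_2\langle x,y\rangle/J$. By Nakayama's lemma in each weight, they span the quotient of $\Z_2\langle x,y\rangle$ by the ideal generated by the homogeneous components of $\rho$.

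These components lie in $I_\fg\otimes\Q_2$, since $\psi\in U(\Q_2)$ acts trivially modulo $I_\fg$. So the admissible words span $A_\fg\otimes\Q_2$, and therefore $A_\fg$. On the other hand, $A_\fg(t)\succeq W(t)$ by proposition \ref{propGS} and lemma \ref{lemWords}.
\end{proof}

\section{General quotients}\label{sectGen}

\subsection{An upper bound}
Fix a graded ideal $\fa\subset\fg$. Write $A=A_\fg$ and $B=B_\fa=\Q\oplus B_+$, where $B_+$ is the part of positive weight. The element $e_0$ is non-zero in $\LL_\fg$. By the Poincar\'e--Birkhoff--Witt theorem, there is a graded subspace $V\subset A$ of positive weight such that multiplication is an isomorphism
$$(\Q\oplus V)\otimes\Q[e_0]\overset{\sim}{\longrightarrow}A\ .$$
By proposition \ref{propSplit}, $1+V(t)=(1-t)W(t)$. It follows that
\begin{equation}\label{DviaV}
\frac{1-V(t)B_+(t)}{W(t)}=\frac{B(t)}{W(t)}+(1-t)\big(1-B(t)\big)=D_\fa(t)\ ,
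\end{equation}
where the last equality uses $1/W(t)=1-2t+t^4/(1-t^2)$. In particular, $1/D_\fa(t)$ has non-negative coefficients.

\begin{lem}\label{lemUpper}
We have $B(t)/D_\fa(t)\succeq B(t)A_\fa(t)$.
\end{lem}
\begin{proof}
Let $\EE=\UU\big(\LL_\fa\rtimes\fg/\fa\big)$, so that $\EE(t)=B(t)A_\fa(t)$. Let $\EE^{\leq k}$ be the span of all products of elements of $B$ and at most $k$ letters $e_0,e_1$, in any order. This filtration is multiplicative, and finite in each weight. The algebra $\gr\,\EE$ has the same series by weight as $\EE$, and is generated by $B$ and the classes of $e_0,e_1$. The class of $e_0$ commutes with $B$.

Let $\sigma\in\fg$ have weight $k\geq3$. Then $\sigma(e_1)$ is homogeneous of degree $k+1$ in the letters. In $\EE$ it equals $\sigma e_1-e_1\sigma\in\EE^{\leq1}$, so its class in $\gr^{k+1}\EE$ is zero. Therefore the homomorphism $T\rightarrow\gr\,\EE$ factors through $A$.

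Consider the span in $\gr\,\EE$ of the elements $c\,e_0^n$, where $n\geq0$ and $c$ is a possibly empty product whose factors lie alternately in $V$ and in $B_+$. This span is stable under right multiplication by $B$, since $B$ commutes with $e_0$. It is stable under right multiplication by $A$, since $A=(\Q\oplus V)\,\Q[e_0]$. It contains $1$, so it is all of $\gr\,\EE$. Counting alternating products, we obtain
$$\EE(t)\preceq\frac{(1+V(t))(1+B_+(t))}{1-V(t)B_+(t)}\cdot\frac1{1-t}=\frac{W(t)B(t)}{1-V(t)B_+(t)}\ .$$
By \eqref{DviaV}, the right-hand side is $B(t)/D_\fa(t)$.
\end{proof}

\subsection{Proof of theorem \ref{thmB}}
By proposition \ref{propGS} and \eqref{DviaV}, the series $\Delta=A_\fa(t)-1/D_\fa(t)$ has non-negative coefficients. Since $B(t)\succeq1$, lemma \ref{lemUpper} gives
$$0\preceq\Delta\preceq B(t)\,\Delta\preceq0\ .$$
So $\Delta=0$. The statement about the basis is proposition \ref{propSplit}. \qed

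\begin{rem}
Equality in proposition \ref{propGS} means that the first map in the exact sequence used there is injective. Thus every $A_\fa$ has global dimension at most two. In particular, $\sigma_3(e_1),\sigma_5(e_1),\ldots$ form a minimal set of relations for the split quotient.
\end{rem}

\subsection{Proof of corollary \ref{corC}}
Let $\fb\supset\fa$ be the kernel of the action of $\fg$ on $A_\fa$. It is a graded ideal, and $\fb(e_1)\subset I_\fa$. Hence $I_\fb=I_\fa$. By theorem \ref{thmB}, $D_\fb(t)=D_\fa(t)$, and so $B_\fb(t)=B_\fa(t)$. The surjection $B_\fa\rightarrow B_\fb$ is therefore an isomorphism, and $\fb=\fa$.

The category generated by $\Pi_\CC$ contains $\Q(1)$, since the abelianisation of $\Pi_\CC$ is $\Q(1)^2$. It corresponds to the ideal $\fb$, so it is equal to $\CC$. \qed

\section{Monodromy}\label{sectMon}

\subsection{Zeta-free and single-valued functions}
We return to words in $e_0,e_1$. The functions $L_v$ are linearly independent over $\C$, and hence so are the products $L_v\overline{L_{v'}}$ (see \cite{Br1}). Let $\lambda$ be a $\Q$-linear form on $T_n$. Extend it to $\widehat T_\C$ by linearity, and by zero in the other weights. The map $\lambda\mapsto\lambda(L)$ identifies the dual of $T_n$ with $P_n$.

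Let $L^*$ be obtained from $L$ by reversing all words and taking the complex conjugates of the coefficients. Then $\lambda(LL^*)$ is a linear combination, with rational coefficients, of the products $L_v\overline{L_{v'}}$.

\begin{prop}\label{propMon}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda$ vanishes on $I_\fg$;
\item[(ii)] $\lambda(L)$ is zeta-free;
\item[(iii)] $\lambda(LL^*)$ is single-valued on $X(\C)$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $L$ is group-like, $L^*=\big(\tau(-1)\overline L\big)^{-1}$. In the notation of \S\ref{sectBetti}, continuation along $\gamma$ therefore acts by
\begin{equation}\label{mon}
L\mapsto L\cdot\tau(2\pi i)(N_\gamma)\ ,\qquad
LL^*\mapsto L\cdot\tau(2\pi i)\big(N_\gamma\overline N_\gamma^{\,-1}\big)\cdot L^*\ .
\end{equation}
Modulo $I_\fg$, the group $U$ acts trivially, so $N_\gamma\equiv m_\gamma\equiv\overline N_\gamma$. Since $m_\gamma$ has rational coefficients, (i) implies (ii) and (iii).

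Next we show that each of (ii) and (iii) implies
\begin{equation}\label{star}
\lambda\big(v\,(N_\gamma-\overline N_\gamma)\big)=0\qquad\hbox{for all words $v$ and all loops $\gamma$}\ .
\end{equation}
If (ii) holds, then comparing the coefficients of $L_v$ in \eqref{mon} shows that $\lambda(vN_\gamma)$ is rational, and hence real. If (iii) holds, then comparing the coefficients of $L_v\overline{L_{v'}}$ and using homogeneity gives
$$\lambda\big(v\,(N_\gamma\overline N_\gamma^{\,-1}-1)\,b\big)=0$$
for all words $b$. By linearity we may take $b=\overline N_\gamma$. This proves \eqref{star} in both cases.

It remains to deduce (i) from \eqref{star}. Let $\theta=\overline h\,h^{-1}\in U(\C)$, so that $\theta(N_\gamma)=\overline N_\gamma$. The span of the $N_\gamma$ is an algebra containing elements $1+e_0+\cdots$ and $1+e_1+\cdots$. It is therefore dense in $\widehat T_\C$, and \eqref{star} gives $\lambda\big(a\,(\theta-1)(b)\big)=0$ for all $a,b\in\widehat T_\C$. Consequently
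$$\lambda\big(a\,(\theta(e_1)-e_1)\,\theta(b)\big)=\lambda\big(a\,(\theta-1)(e_1b)\big)-\lambda\big(ae_1\,(\theta-1)(b)\big)=0\ .$$
Since $\theta$ is bijective and $\lambda$ is homogeneous, $\lambda$ vanishes on the two-sided ideal $I'\subset T\otimes\C$ generated by the homogeneous components of $\theta(e_1)-e_1$.

The automorphism $\theta$ fixes $e_0$, so $\theta-1$ maps $\widehat T_\C$ into the completion of $I'$. The same is then true of $\log\theta$. Hence each homogeneous component of $\log\theta$ maps $T\otimes\C$ into $I'$. By fact (4), the coefficient of every $\sigma_k$ in $\log\theta$ is non-zero, so these components generate the Lie algebra $\fg\otimes\C$. As in lemma \ref{lemIdeal}, it follows that $I_\fg\subset I'$. This proves (i).
\end{proof}

\subsection{Proof of theorem \ref{thmA}}
By proposition \ref{propMon}, the space of zeta-free functions in $P_n$ is the dual of the weight $n$ part of $A_\fg$. Its dimension is given by proposition \ref{propSplit} and lemma \ref{lemWords}. \qed

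\section{Appendix: Examples in low weights}

\subsection{Weight four}
All multiple polylogarithms of weight at most three are zeta-free. The first relation is $\sigma_3(e_1)$, which is a multiple of $[e_1,[e_0+e_1,[e_0,e_1]]]$. Writing words by their indices, this expands as
$$-0011+2\cdot0101-2\cdot1010+1100+0111-3\cdot1011+3\cdot1101-1110\ .$$
Thus the Nielsen polylogarithms $L_{0011}$ and $L_{0111}$ are not zeta-free, but their sum is. So is $L_{0101}+2L_{0011}=\frac12\Li_2^2$, as expected.

\subsection{One odd zeta value}
Let $\fa_k$ be the ideal generated by the $\sigma_j$ with $j\neq k$. The corresponding category has period ring $\Q[(2\pi i)^{\pm1},\zeta(k)]$, and $B_{\fa_k}(t)=1/(1-t^k)$. For $k=3$, theorem \ref{thmB} gives
$$\frac1{A_{\fa_3}(t)}=1-2t+\frac{t^6}{(1-t^2)(1-t^3)}\ .$$
Allowing the single period $\zeta(3)$ raises the growth rate from $1.618\ldots$ to $1.943\ldots$, against $2$ for the whole fundamental group.

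\subsection{Dimensions}
The table lists the dimensions in weight $n$ of the rings of functions on four quotients of $\Pi$.
$$
\begin{array}{|l|rrrrrrrrrr|}\hline
n&1&2&3&4&5&6&7&8&9&10\\ \hline
\hbox{polylogarithmic}&2&4&7&12&19&30&45&67&97&139\\
\hbox{maximal split}&2&4&8&15&28&51&92&164&290&509\\
\hbox{$\zeta(3)$ only}&2&4&8&16&32&63&124&243&475&927\\
\hbox{full}&2&4&8&16&32&64&128&256&512&1024\\ \hline
\end{array}
$$

\begin{thebibliography}{99}

\bibitem{An} D. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra 78 (1982), 120--140.

\bibitem{BD} A. Beilinson, P. Deligne, \emph{Interpr\'etation motivique de la conjecture de Zagier reliant polylogarithmes et r\'egulateurs}, in: Motives, Proc. Sympos. Pure Math. 55, Part 2 (1994), 97--121.

\bibitem{BC} L. A. Bokut, Y. Chen, \emph{Gr\"obner--Shirshov bases and their calculation}, Bull. Math. Sci. 4 (2014), 325--395.

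\bibitem{Bo} A. Borel, \emph{Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa 4 (1977), 613--636.

\bibitem{Br1} F. Brown, \emph{Polylogarithmes multiples uniformes en une variable}, C. R. Math. Acad. Sci. Paris 338 (2004), 527--532.

\bibitem{Br2} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem{Ch} A. Chatzistamatiou, \emph{On integrality of $p$-adic iterated integrals}, J. Algebra 474 (2017), 240--270.

\bibitem{CL} D. E. Cohen, R. C. Lyndon, \emph{Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. 108 (1963), 526--537.

\bibitem{CDC} D. Corwin, I. Dan-Cohen, \emph{The polylog quotient and the Goncharov quotient in computational Chabauty--Kim theory I}, arXiv:1812.05707.

\bibitem{CDL} D. Corwin, I. Dan-Cohen, M. L\"udtke, \emph{Mixed Tate Chabauty--Kim beyond the polylog quotient}, arXiv:2610.25365.

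\bibitem{DCW} I. Dan-Cohen, S. Wewers, \emph{Explicit Chabauty--Kim theory for the thrice punctured line in depth two}, arXiv:1209.0276.

\bibitem{De1} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\Q$, MSRI Publ. 16 (1989), 79--297.

\bibitem{De2} P. Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.

\bibitem{DG} P. Deligne, A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem{Fu} H. Furusho, \emph{$p$-adic multiple zeta values II: Tannakian interpretations}, Amer. J. Math. 129 (2007), 1105--1144.

\bibitem{GS} E. S. Golod, I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{Hi} M. Hirose, \emph{Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

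\bibitem{Ja} D. Jarossay, \emph{A bound on the norm of overconvergent $p$-adic multiple polylogarithms}, arXiv:1503.08756.

\bibitem{Lu} M. L\"udtke, \emph{The motivic Selmer scheme of the thrice-punctured line}, arXiv:2608.11509.

\bibitem{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (September 2026), github.com/openai/math.

\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Sh} A. I. Shirshov, \emph{On free Lie rings}, Mat. Sb. 45 (1958), 113--122.

\bibitem{Ya} G. Yamashita, \emph{Bounds for the dimensions of $p$-adic multiple $L$-value spaces}, Doc. Math., Extra Volume Suslin (2010), 687--723.

\bibitem{Za} D. Zagier, \emph{The Bloch--Wigner--Ramakrishnan polylogarithm function}, Math. Ann. 286 (1990), 613--624.

\end{thebibliography}

\end{document}
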